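\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\oo}{\otimes}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

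\begin{document}

\title[Products of semi-invariants and degree bounds]{Products of semi-invariants and degree bounds for fine quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that in characteristic zero the ring of semi-invariants of a quiver along a generic weight is generated in degrees $O(n\log n\cdot\dim\GL(\alpha))$, where $\alpha$ is the dimension vector and $n$ is the sum of its entries. The bound depends neither on the arrows nor on the size of the weight. For coprime $r$ and $s$, a sharper form of the bound shows that the $\SL_r\times\SL_s$-invariants of any number of $r\times s$ matrices are generated in degree $O(rs(r^2+s^2)\log^2(r+s))$, improving on the bound $(rs)^4$ of Derksen and Makam. The proof reduces the surjectivity of a multiplication map to the positivity of one coefficient of a Laurent polynomial attached to a directed graph.
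\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The goal of this paper is to bound the degrees of the generators for the rings of semi-invariants that define moduli spaces of quiver representations. These rings are spanned by explicit determinants \cite{DW,DZ,SV}, but this description does not tell us which of the determinants are needed as generators. The usual approach bounds the degrees of equations for the null cone, and then applies a theorem of Derksen \cite{derksen}. In this way Derksen and Makam \cite{DM} proved that the semi-invariants of $r\times r$ matrices are generated in degree at most $r^6$. They deduced bounds for quivers without oriented cycles, which grow with the size of the weight (see also \cite{DM2}). Effective results on global generation for the moduli spaces appear in \cite{BDFHMT}.

We bypass the null cone, and prove directly that the relevant multiplication maps are surjective. Our argument applies to generic weights, which give rise to fine moduli spaces \cite{king}. It does not solve the problem for arbitrary weights: in particular it says nothing about square matrices (see Remark~\ref{rem:square}), and we do not know whether our bounds are of the optimal order.

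To state the results we need a few definitions, which are spelled out in Section~\ref{sec:prelim}. We work over a field $\K$ of characteristic zero. Let $Q$ be a finite quiver with vertex set $Q_0$, where loops and oriented cycles are allowed. For a dimension vector $\alpha$ we let
\[n=\sum_{v\in Q_0}\alpha_v\quad\textrm{and}\quad g=\dim\GL(\alpha)=\sum_{v\in Q_0}\alpha_v^2,\]
and we assume throughout that $n\geq 2$. For $\theta\in\ZZ^{Q_0}$ write $\theta(\beta)=\sum_v\theta_v\beta_v$. We say that $\theta$ is a \defi{generic weight} if $\theta(\alpha)=0$ and $\theta(\beta)\neq 0$ for every dimension vector $\beta\leq\alpha$ other than $0$ and $\alpha$. For such a weight we let $\rho=\rho(\alpha,\theta)$ be the smallest real number $\rho\geq 1$ with the property that
\begin{equation}\label{eq:rho}
\sum_{j=1}^{n-1}\frac{1}{|\theta(\beta_j)|}\leq\rho
\end{equation}
for all chains of dimension vectors $0=\beta_0<\beta_1<\cdots<\beta_n=\alpha$. Note that $\rho\leq n-1$. We write $\SI_d$ for the space of semi-invariants of weight $d\theta$ on $\Rep(Q,\alpha)$. All logarithms are natural.

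\begin{theorem}\label{thm:main}
Let $\theta$ be a generic weight. For every $d\geq 500\,\rho\,g\log n$ we have
\begin{equation}\label{eq:main}
\SI_d=\SI_{\lfloor d/2\rfloor}\cdot\SI_{\lceil d/2\rceil}.
\end{equation}
In particular, the $\SI_0$-algebra $\bigoplus_{d\geq 0}\SI_d$ is generated by the spaces $\SI_d$ with $d<500\,\rho\,g\log n$.
\end{theorem}

The only information about a semi-invariant that enters the proof is the torus weights of the variables in its monomials. We record these weights in a graph. Let $I=\bigsqcup_v I_v$, where $I_v$ is a set of size $\alpha_v$, and put $\theta_i=\theta_v$ for $i\in I_v$. A \defi{graph of weight $d\theta$} is a finite directed multigraph $\Gamma$ with vertex set $I$, loops allowed, in which the out-degree of each vertex $i$ exceeds its in-degree by $d\theta_i$. Sums and products over $(i,j)\in\Gamma$ run over the edges, counted with multiplicity. We set $a=\lfloor d/2\rfloor$ and $p=a/d$, and define $c(\Gamma)$ to be the coefficient of $\prod_{i\in I}z_i^{a\theta_i}$ in the Laurent polynomial
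\begin{equation}\label{eq:cGamma}
\prod_{v\in Q_0}\ \prod_{\substack{i,j\in I_v\\ i\neq j}}\left(1-\frac{z_i}{z_j}\right)\cdot\prod_{(i,j)\in\Gamma}\left(1-p+p\cdot\frac{z_i}{z_j}\right).
\end{equation}

\begin{theorem}\label{thm:positive}
If $\theta$ is generic and $d\geq 500\,\rho\,g\log n$, then $c(\Gamma)>0$ for every graph $\Gamma$ of weight $d\theta$.
\end{theorem}

We estimate $c(\Gamma)$ by writing it as an integral over a torus and comparing the contribution of a neighborhood of the origin with the rest. This technique is standard in the asymptotic enumeration of graphs with prescribed degrees \cite{mckay,BH}. Here we only need the sign of the integral, which allows us to treat all graphs uniformly.

\begin{example}\label{ex:rho}
Take $\alpha=(3,2)$ and $\theta=(2,-3)$, so that $n=5$ and $g=13$. The sum in (\ref{eq:rho}) is largest for the chain with intermediate terms $(1,0),(1,1),(2,1),(2,2)$. The values of $\theta$ along this chain are $2,-1,1,-2$, hence $\rho=3$.
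\end{example}

\begin{remark}\label{rem:square}
Theorem~\ref{thm:positive} fails without the genericity assumption, no matter how large $d$ is. Take $\alpha=(3,3)$, $\theta=(1,-1)$ and $I=\{1,2,3\}\sqcup\{1',2',3'\}$. Let $\Gamma$ have $(d-1)$ edges from $i$ to $i'$ and one edge from $i$ to $(i+1)'$, with indices taken modulo $3$. As $d\to\infty$ through even values, the torus integral for $c(\Gamma)$ concentrates on the locus $z_i=z_{i'}$. As a result, $d^{3/2}c(\Gamma)$ tends to a positive multiple of the constant term of
\[\prod_{i\neq j}\left(1-\frac{z_i}{z_j}\right)^2\cdot\prod_{i=1}^3\left(1+\frac{z_i}{z_{i+1}}\right),\]
which is $2\cdot 90-6\cdot 36=-36$.
\end{remark}

Our main application concerns the left-right action on tuples of rectangular matrices. The bound of \cite{DM} for $r\times s$ matrices is $(rs\operatorname{lcm}(r,s))^2$. When $r$ and $s$ are coprime and of comparable size, the next result lowers the exponent of $r$ from $8$ to $4+o(1)$.

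\begin{theorem}\label{thm:matrices}
Let $r,s$ be coprime positive integers. For every $m$, the ring $\K[\Mat_{r,s}^m]^{\SL_r\times\SL_s}$ is generated by polynomials of degree less than
\[1500\cdot rs\,(r^2+s^2)\log^2(r+s).\]
\end{theorem}

The paper is organized as follows. Section~\ref{sec:prelim} fixes our conventions on semi-invariants and recalls two facts about unitary groups. In Section~\ref{sec:applications} we deduce Theorem~\ref{thm:matrices} from Theorem~\ref{thm:main}, and extend the latter to quivers with relations. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:proofpositive}, and is used in Section~\ref{sec:proofmain} to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The \defi{representation space} of $Q$ is
\[\Rep(Q,\alpha)=\bigoplus_{v\to w}\Hom(\K^{I_v},\K^{I_w}),\]
with one summand for each arrow. The group $\GL(\alpha)=\prod_v\GL(\K^{I_v})$ acts on it by change of basis, and acts on the coordinate ring $R=\K[\Rep(Q,\alpha)]$ by $(h\cdot f)(x)=f(h^{-1}x)$. Writing $\chi(h)=\prod_v\det(h_v)^{\theta_v}$, we let
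\[\SI_d=\{f\in R: h\cdot f=\chi(h)^d f\textrm{ for all }h\in\GL(\alpha)\}.\]
This is a graded subspace of $R$ for the usual grading. Its formation commutes with extensions of $\K$, so (\ref{eq:main}) holds over every field of characteristic zero once it holds over $\CC$.

Each variable of $R$ is a matrix entry for some arrow $v\to w$, with a column index $i\in I_v$ and a row index $j\in I_w$. The diagonal element $z=(z_i)_{i\in I}$ of $\GL(\alpha)$ multiplies this variable by $z_i/z_j$. To a monomial $x^u$ we associate the graph $\Gamma_u$ which has one edge $(i,j)$ for each of its variables, counted with multiplicity. Comparing torus weights shows that if $x^u$ occurs in an element of $\SI_d$ then $\Gamma_u$ has weight $d\theta$.

For $S\subset I$ we write $\theta(S)=\sum_{i\in S}\theta_i$, which is the value of $\theta$ on the dimension vector $(|S\cap I_v|)_v$. We say that an edge \defi{crosses} $S$ if exactly one of its endpoints lies in $S$. In a graph of weight $d\theta$, the number of edges leaving $S$ minus the number of edges entering $S$ is $d\theta(S)$. Therefore
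\begin{equation}\label{eq:cut}
\textrm{at least }d\cdot|\theta(S)|\textrm{ edges cross }S.
\end{equation}
If $\theta$ is generic and $d\geq 1$, it follows that the graph is connected.

Suppose now that $\K=\CC$. Let $K=\prod_v\mathrm{U}(\alpha_v)\subset\GL(\alpha)$, and let $T\subset K$ be the diagonal torus, each with its Haar probability measure. Since $K$ is Zariski dense in $\GL(\alpha)$, it can be used instead of $\GL(\alpha)$ in the definition of $\SI_d$. The \defi{Fischer inner product} on $R$ is the Hermitian form, linear in the first argument, for which the monomials are orthogonal and $\langle x^u,x^u\rangle=u!$. It is invariant under unitary changes of variables, hence under $K$. The operator
\begin{equation}\label{eq:projection}
\Pi_a=\int_K\chi(h)^{-a}\,h\ dh
\end{equation}
is the orthogonal projection of $R$ onto $\SI_a$, and it commutes with $K$. Finally, the \defi{Weyl integration formula} \cite[Chapter~IV]{BtD} says that for a continuous class function $\psi$ on $K$
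\begin{equation}\label{eq:weyl}
\int_K\psi(h)\,dh=\frac{1}{\prod_v\alpha_v!}\int_T\psi(z)\prod_{v}\prod_{\substack{i,j\in I_v\\ i\neq j}}\left(1-\frac{z_i}{z_j}\right)dz.
\end{equation}

\section{Rectangular matrices and quivers with relations}\label{sec:applications}

In this section we derive two consequences of Theorem~\ref{thm:main}. The first one rests on the fact that $\rho$ is only logarithmic for a quiver with two vertices.

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Let $Q$ be the quiver with $m$ arrows from one vertex to another, and let $\alpha=(s,r)$ and $\theta=(r,-s)$. We have $\Rep(Q,\alpha)=\Mat_{r,s}^m$, $n=r+s$ and $g=r^2+s^2$. Since $r$ and $s$ are coprime, $\theta$ is generic.

The action of the centers of $\SL_r$ and $\SL_s$ shows that the degree of a non-zero homogeneous invariant is divisible by both $r$ and $s$, so it has the form $rsd$. The action of the scalars then shows that the invariants of degree $rsd$ are precisely the elements of $\SI_d$. The invariant ring is thus $\bigoplus_d\SI_d$, with $\SI_0=\K$.

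Along a chain as in (\ref{eq:rho}), each step changes the value of $\theta$ by $r$ or by $-s$, so $\theta(\beta_j)\equiv jr\pmod n$. Since $r$ is coprime to $n$, the numbers $\theta(\beta_1),\cdots,\theta(\beta_{n-1})$ represent each non-zero residue modulo $n$ exactly once. It follows that
\[\rho\leq 2\sum_{1\leq k\leq n/2}\frac{1}{k}\leq 2+2\log\frac{n}{2}\leq 3\log n.\]
By Theorem~\ref{thm:main} the ring is generated by the $\SI_d$ with $d<1500\,(r^2+s^2)\log^2(r+s)$.
\end{proof}

Moduli spaces of modules over finite dimensional algebras \cite{king} and Nakajima quiver varieties \cite{nakajima} are obtained by imposing equations on $\Rep(Q,\alpha)$. Our bound is not affected by such equations.

\begin{proposition}\label{prop:relations}
Let $\theta$ be a generic weight, let $Z\subset\Rep(Q,\alpha)$ be a closed $\GL(\alpha)$-stable subscheme, and let $\SI_d(Z)\subset\K[Z]$ be the space of semi-invariants of weight $d\theta$. The conclusions of Theorem~\ref{thm:main} hold with $\SI_d(Z)$ in place of $\SI_d$.
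\end{proposition}

\begin{proof}
The group $\GL(\alpha)$ is linearly reductive, so the surjective ring homomorphism $R\to\K[Z]$ maps $\SI_d$ onto $\SI_d(Z)$ for all $d$.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:proofpositive}

We fix a graph $\Gamma$ of weight $d\theta$, and put
\[\lambda=250\,g\log n,\quad\textrm{so that}\quad d\geq 2\rho\lambda.\]
We write $\ii=\sqrt{-1}$, identify $I$ with $\{1,\cdots,n\}$, and substitute $z_i=e^{\ii t_i}$. Since $\theta(\alpha)=0$, the monomial $\prod z_i^{a\theta_i}$ is homogeneous of degree zero, as is (\ref{eq:cGamma}). We may therefore set $t_n=0$, and we do so from now on for points of both $\RR^{n-1}$ and $\TT=(\RR/2\pi\ZZ)^{n-1}$. We get
\begin{equation}\label{eq:integral}
(2\pi)^{n-1}\,c(\Gamma)=\int_{\TT}W(t)\cdot\Re F(t)\,dt,
\end{equation}
where
\[W(t)=\prod_v\prod_{\substack{i,j\in I_v\\ i<j}}4\sin^2\frac{t_i-t_j}{2},\qquad F(t)=e^{-\ii a\sum_i\theta_it_i}\prod_{(i,j)\in\Gamma}\left(1-p+p\,e^{\ii(t_i-t_j)}\right).\]

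Write $\|x\|$ for the distance from a real number $x$ to $2\pi\ZZ$. We define the \defi{energy} of $t\in\TT$ by
\[E(t)=\sum_{(i,j)\in\Gamma}\|t_i-t_j\|^2.\]
We will compare $E$ and $W$ with the following functions of $t\in\RR^{n-1}$:
\[L(t)=\sum_{(i,j)\in\Gamma}(t_i-t_j)^2,\qquad W_0(t)=\prod_v\prod_{\substack{i,j\in I_v\\ i<j}}(t_i-t_j)^2.\]
Since $\Gamma$ is connected, $L$ is positive definite, so $V=\int_{L<1}W_0(t)\,dt$ is finite and positive. Since $W_0$ is homogeneous of degree $g-n$, we have for every $\mu>0$
\begin{equation}\label{eq:scaling}
\int_{L<\mu}W_0(t)\,dt=\mu^{(g-1)/2}\cdot V.
\end{equation}
All our estimates for (\ref{eq:integral}) will be multiples of $V$, and this is what makes them uniform in $\Gamma$.

We first show that points of small energy lie close to the origin. This is the step that uses the constant $\rho$. For $t\in\RR^{n-1}$ we write $\diam(t)=\max_{1\leq i,j\leq n}|t_i-t_j|$.

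\begin{lemma}\label{lem:diameter}
(a) For every $t\in\RR^{n-1}$ we have $\diam(t)^2\leq\rho\,L(t)/d$.

(b) Every $t\in\TT$ with $t_1,\cdots,t_n$ distinct has a lift $\tilde{t}\in\RR^{n-1}$ with $\diam(\tilde{t})^2\leq 2\rho\,E(t)/d$.
\end{lemma}

\begin{proof}
(a) Arrange $t_1,\cdots,t_n$ in weakly increasing order. Let $\gamma_1,\cdots,\gamma_{n-1}$ be the successive gaps, and let $S_j\subset I$ index the first $j$ numbers. The length $|t_k-t_l|$ of an edge $(k,l)$ is the sum of the $\gamma_j$ for which the edge crosses $S_j$. Its square is at least the sum of the corresponding $\gamma_j^2$, so (\ref{eq:cut}) gives $L(t)\geq d\sum_j|\theta(S_j)|\,\gamma_j^2$. The sets $S_j$ determine a chain as in (\ref{eq:rho}), and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\left(\sum_{j=1}^{n-1}\gamma_j\right)^2\leq\rho\cdot\sum_{j=1}^{n-1}|\theta(S_j)|\,\gamma_j^2.
\end{equation}
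The left hand side is $\diam(t)^2$, which proves (a).

(b) The points $t_1,\cdots,t_n$ divide the circle into $n$ gaps. For each edge $(k,l)$ choose an arc of length $\|t_k-t_l\|$ joining its endpoints. This arc is a union of gaps. Number the gaps $0,1,\cdots,n-1$ in cyclic order, and write $\gamma_j$ for the length of the $j$-th gap and $c_j$ for the number of edges whose arc contains it. We choose the numbering so that $c_0\leq c_j$ for all $j$. As in part (a), $E(t)\geq\sum_j c_j\gamma_j^2$.

For $j\geq 1$ let $S_j$ index the $j$ points lying between gap $0$ and gap $j$. The arc of an edge that crosses $S_j$ must contain one of these two gaps, so (\ref{eq:cut}) implies
\[2c_j\geq c_0+c_j\geq d\cdot|\theta(S_j)|.\]
Cutting the circle inside gap $0$ produces a lift $\tilde{t}$ with $\diam(\tilde{t})=\gamma_1+\cdots+\gamma_{n-1}$. The conclusion now follows from (\ref{eq:CS}).
\end{proof}

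Next we bound the measure of the sublevel sets of the energy.

\begin{lemma}\label{lem:volume}
For every $\mu>0$ we have
\[\int_{E<\mu}W(t)\,dt\leq(n^3\mu)^{(g-1)/2}\cdot V.\]
\end{lemma}

\begin{proof}
For $i\neq j$ let $m_{ij}$ be the number of edges of $\Gamma$ joining $i$ and $j$, in either direction. Choose a spanning tree $\tau$ of the complete graph on $I$ for which $\sum_{\{k,l\}\in\tau}m_{kl}$ is maximal. If $\{k,l\}$ lies on the path in $\tau$ from $i$ to $j$, then $m_{kl}\geq m_{ij}$, since otherwise we could replace $\{k,l\}$ by $\{i,j\}$.

Orient the edges of $\tau$ arbitrarily. Every $t\in\TT$ has a unique lift $\tilde{t}$ such that $\tilde{t}_k-\tilde{t}_l\in(-\pi,\pi]$ for all edges $(k,l)$ of $\tau$. These lifts form a fundamental domain for $\TT$. Applying the Cauchy--Schwarz inequality along the path from $i$ to $j$ we obtain
\[m_{ij}(\tilde{t}_i-\tilde{t}_j)^2\leq n\sum_{(k,l)\in\tau}m_{kl}\,\|t_k-t_l\|^2\leq n\,E(t).\]
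Summing over the pairs $\{i,j\}$ gives $L(\tilde{t})\leq n^3E(t)$. Since $W(t)\leq W_0(\tilde{t})$, the lemma follows from (\ref{eq:scaling}).
\end{proof}

The last ingredient is an estimate for $F$. Here it is essential that $p$ be close to $1/2$.

\begin{lemma}\label{lem:F}
(a) For every $t\in\TT$ we have $|F(t)|\leq e^{-E(t)/20}$.

(b) If $t\in\RR^{n-1}$ satisfies $\diam(t)\leq 1$ and $L(t)\leq\lambda$, then $\Re F(t)\geq 0$. If moreover $L(t)\leq 1$, then $\Re F(t)\geq 4/5$.
\end{lemma}

\begin{proof}
Put $\epsilon=1-2p$, which equals $0$ or $1/d$. For real $\delta$ we have
\begin{equation}\label{eq:factor}
e^{-\ii p\delta}\left(1-p+p\,e^{\ii\delta}\right)=e^{\ii\epsilon\delta/2}\left(\cos\frac{\delta}{2}-\ii\,\epsilon\sin\frac{\delta}{2}\right).
\end{equation}
The squared modulus of (\ref{eq:factor}) is $1-(1-\epsilon^2)\sin^2(\delta/2)$. Since $|\sin(\delta/2)|\geq\|\delta\|/\pi$ and $(1-\epsilon^2)/\pi^2\geq 1/10$, this is at most $e^{-\|\delta\|^2/10}$, which proves (a).

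For (b), note that the condition on the degrees of $\Gamma$ gives
\[p\sum_{(i,j)\in\Gamma}(t_i-t_j)=pd\sum_i\theta_it_i=a\sum_i\theta_it_i.\]
Thus $F(t)$ is the product of the expressions (\ref{eq:factor}) for $\delta=t_i-t_j$, $(i,j)\in\Gamma$. For $|\delta|\leq 1$, an argument of (\ref{eq:factor}) is $\varphi(\delta/2)$, where $\varphi(x)=\epsilon x-\arctan(\epsilon\tan x)$. We have $\varphi(0)=0$, and for $|x|\leq 1/2$
\[|\varphi'(x)|=\frac{\epsilon(1-\epsilon^2)\tan^2x}{1+\epsilon^2\tan^2x}\leq\epsilon\tan^2x\leq\epsilon|x|.\]
It follows that $|\varphi(\delta/2)|\leq\epsilon\delta^2/8$. Summing over the edges, $F(t)$ has an argument of absolute value at most $L(t)/(8d)\leq 1/16$, so that
\[\Re F(t)\geq\cos(1/16)\cdot|F(t)|\geq 0.\]
The modulus of (\ref{eq:factor}) is at least $\cos(\delta/2)\geq 1-\delta^2/8$, hence $|F(t)|\geq 1-L(t)/8$. When $L(t)\leq 1$ we get $\Re F(t)\geq\frac{7}{8}\cos(1/16)\geq 4/5$.
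\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We split the integral (\ref{eq:integral}) into the regions $E<\lambda$ and $E\geq\lambda$.

Since $d\geq 2\rho\lambda$, Lemma~\ref{lem:diameter}(b) shows that almost every $t$ with $E(t)<\lambda$ has a lift $\tilde{t}$ of diameter at most $1$. For this lift $L(\tilde{t})=E(t)$, so by Lemma~\ref{lem:F}(b) the integrand is non-negative on the first region.

By Lemma~\ref{lem:diameter}(a), the points of the ellipsoid $\{L<1\}\subset\RR^{n-1}$ have diameter at most $1$. The ellipsoid therefore maps injectively to $\TT$, and its image lies in the first region. On the ellipsoid we have $W\geq(0.95)^{g-n}\,W_0$, because $\sin x\geq 0.95\,x$ for $0\leq x\leq 1/2$. Using Lemma~\ref{lem:F}(b) again, we conclude that
\begin{equation}\label{eq:near}
\int_{E<\lambda}W\cdot\Re F\,dt\geq\frac{4}{5}\,(0.95)^{g}\cdot V\geq e^{-g}\cdot V.
\end{equation}

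We divide the second region into the shells $j\lambda\leq E<(j+1)\lambda$, for $j\geq 1$. By Lemmas~\ref{lem:volume} and~\ref{lem:F}(a), and since $j+1\leq 2^j$, the integral of $W\cdot|F|$ over the $j$-th shell is at most
\[\left(n^3(j+1)\lambda\right)^{(g-1)/2}e^{-j\lambda/20}\cdot V\leq\omega^j\cdot V,\quad\textrm{where}\quad\omega=(2n^3\lambda)^{g/2}\,e^{-\lambda/20}.\]
Using $g\leq n^2$, $\log n\leq n$ and $500\leq n^9$, we get $2n^3\lambda\leq n^{15}$. Therefore
\[\omega\leq n^{15g/2}\cdot n^{-25g/2}=n^{-5g}\leq e^{-3g},\]
and summing over the shells yields
\begin{equation}\label{eq:far}
\int_{E\geq\lambda}W\cdot|F|\,dt\leq 2e^{-3g}\cdot V.
\end{equation}
Since $2e^{-3g}<e^{-g}$, it follows from (\ref{eq:near}) and (\ref{eq:far}) that $c(\Gamma)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

As explained in Section~\ref{sec:prelim}, we may assume that $\K=\CC$. We keep the notation $a=\lfloor d/2\rfloor$ and $p=a/d$, and put $b=d-a$ and $q=1-p$. The subspaces $\SI_a\cdot\SI_b\subset\SI_d$ of $R$ are graded, with finite dimensional components. It is then enough to prove that a homogeneous element
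\[f=\sum_u f_u\,x^u\in\SI_d\]
which is orthogonal to $\SI_a\cdot\SI_b$ must be zero.

Consider the $K$-equivariant map $\Delta:R\to R\oo R$ given by $(\Delta f)(x,y)=f(\sqrt{p}\,x+\sqrt{q}\,y)$. In multi-index notation,
\begin{equation}\label{eq:Delta}
\Delta x^u=\sum_{w\leq u}\binom{u}{w}\,p^{|w|/2}q^{|u-w|/2}\cdot x^w\oo x^{u-w}.
\end{equation}
If $f_1,f_2$ are homogeneous of degrees $k,l$ respectively, then checking on monomials gives
\[\langle\Delta f,f_1\oo f_2\rangle=p^{k/2}q^{l/2}\cdot\langle f,f_1f_2\rangle.\]
Our assumption on $f$ thus says that $\Delta f$ is orthogonal to $\SI_a\oo\SI_b$.

The element $(\Pi_a\oo 1)\Delta f$ belongs to $\SI_a\oo R$. It transforms by $\chi^d$ under the diagonal action of $K$, so it lies in $\SI_a\oo\SI_b$. Using (\ref{eq:projection}) we obtain
\begin{equation}\label{eq:vanishing}
0=\langle(\Pi_a\oo 1)\Delta f,\Delta f\rangle=\int_K\chi(h)^{-a}\,\psi(h)\,dh,\quad\textrm{where}\quad\psi(h)=\langle(h\oo 1)\Delta f,\Delta f\rangle.
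\end{equation}
The function $\psi$ is a class function. Indeed, for $k\in K$ we have $khk^{-1}\oo 1=(k\oo k)(h\oo 1)(k\oo k)^{-1}$, and the unitary operator $k\oo k$ multiplies $\Delta f$ by a scalar of modulus one.

We now compute $\psi(z)$ for $z\in T$. Write $z\cdot x^w=\zeta^w x^w$, where $\zeta$ is the tuple of eigenvalues of $z$ on the variables. For distinct $u$, the sums (\ref{eq:Delta}) have no terms in common, and $z\oo 1$ acts on each term by a scalar. The cross terms in $\psi(z)$ therefore vanish, while
\[\langle(z\oo 1)\Delta x^u,\Delta x^u\rangle=u!\sum_{w\leq u}\binom{u}{w}\,p^{|w|}q^{|u-w|}\zeta^w=u!\prod_{(i,j)\in\Gamma_u}\left(q+p\cdot\frac{z_i}{z_j}\right).\]
Since $\chi(z)^a=\prod_iz_i^{a\theta_i}$, applying (\ref{eq:weyl}) to the integral in (\ref{eq:vanishing}) and comparing with (\ref{eq:cGamma}) gives
\[\sum_u|f_u|^2\cdot u!\cdot c(\Gamma_u)=0,\]
where the sum is over the monomials occurring in $f$. Each of the graphs $\Gamma_u$ in this sum has weight $d\theta$, so $c(\Gamma_u)>0$ by Theorem~\ref{thm:positive}. This forces $f=0$, and proves (\ref{eq:main}). The statement about generators follows by induction on $d$.\qed

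\end{document}
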